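\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\even}{\text{ even}}
\newcommand{\odd}{\text{ odd}}
\newcommand{\dup}{\delta^{\uparrow}}
\newcommand{\dto}{\delta^{\rightarrow}}

\title{A Short Analysis of Max Entropy for Half-Integral TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klein and Taziki that the max entropy algorithm has expected approximation ratio at most $1.49776$ for half-integral TSP. The proof yields the slightly better ratio $1.4977$. It keeps their dual charging framework, but a different rule for reducing edges in the $O$-join solution removes most of the casework. All the probability estimates follow from determinants of order at most four and one edge exchange.
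\end{abstract}

\section{Introduction}

The metric traveling salesperson problem (TSP) asks for a cheapest tour through $n\ge 3$ points under a metric $c$. The ratio $\frac32$ of Christofides and Serdyukov \cite{Chr76,Ser78} stood until Karlin, Klein and Oveis Gharan \cite{KKO21} lowered it by about $10^{-36}$. Their result concerns the \emph{max entropy} algorithm, which goes back to \cite{AGMOS17,OSS11}. It draws a random tree whose marginals are given by a solution $x$ of the subtour LP, and then corrects the parities of the degrees as cheaply as possible.

Much better bounds are known when $x$ is half-integral. For this case, Karlin, Klein and Oveis Gharan \cite{KKO20} proved the ratio $1.49993$, and Gupta et al.\ \cite{GLL24} reached $1.49842$ with a different sampler. Klein and Taziki \cite{KT25} then proved $1.49776$ for the algorithm of \cite{KKO20}. Theirs is the best bound we know of, and we know of no other proof of it. It uses strongly Rayleigh distributions, Hoeffding's extremal theorem and polynomial capacity. It also needs a special treatment of $K_5$ and a nested case analysis across several levels of the hierarchy of minimum cuts. We prove their main theorem, for the same algorithm, without any of these.

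\begin{theorem}\label{thm:main}
Let $x$ be an optimal solution of the subtour LP, and suppose all its entries lie in $\{0,\frac12,1\}$. Then the expected cost of the tour returned by the max entropy algorithm is at most $1.4977\cdot c(x)$.
\end{theorem}

\subsection{Other Related Work}

Stronger guarantees hold for subclasses of half-integral points. On cycle cut instances, Jin, Klein and Williamson gave a $\frac43$-approximation \cite{JKW25} and showed that max entropy achieves $\frac{10}{7}$ \cite{JKW26}. Bhattacharjee \cite{Bha26} obtained $\frac43$ when the support multigraph decomposes into closed trails of length at most four. Points with no proper tight set are treated, by other algorithms, in \cite{HN19} and in a second theorem of \cite{KT25}, which we do not revisit.

\subsection{Overview}

Write $\delta(S)$ for the set of edges leaving $S$, and $x(F)=\sum_{e\in F}x_e$. The subtour LP is
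\begin{equation}\label{eq:lp}
\min\Big\{c(x)=\sum_e c_ex_e \;:\; x\ge0,\quad x(\delta(v))=2\ \ \forall v\in V,\quad x(\delta(S))\ge 2\ \ \forall\, \emptyset\ne S\subsetneq V\Big\}.
\end{equation}
The sampled tree costs $c(x)$ in expectation, so the task is to find a fractional parity correction $y$ that is cheaper than $x/2$. We use the scheme of \cite{KKO20}: reduce an edge when its two highest minimum cuts are even, and repair the odd cuts below it by increasing lower edges. From \cite{KT25} we take two further ideas. Repairs are shared among edges in proportion to their expected reductions, and LP duality is used so that we need a saving only on each minimum cut, not on each edge.

The simplification has two sources.

\paragraph{A pointwise cap on reductions.} In \cite{KKO20,KT25}, an eligible edge is reduced by a fixed amount if an auxiliary coin allows it. We always reduce an eligible edge, by an amount chosen so that inside a degree cut an edge at a child $S$ loses at most a constant times $1/\P[S\even]$. Suppose $S$ is a cycle cut. One increase of its edges repairs both of its ends at once, and when $S$ is even a repair is needed at most half of the time (Lemma~\ref{lem:bottom}). The cap therefore bounds the expected repair by a constant, whatever the neighbors of $S$ look like. This lets us make reductions in degree cuts so large that no edge loses in expectation. The saving on a cut can then be collected from the edges at its own level alone.

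\paragraph{Parities as determinants.} The parity bias of any edge set is a principal minor of one symmetric orthogonal matrix, and half-integrality makes the diagonal of this matrix zero. This gives quick proofs of the bounds $\frac{13}{27}$ and $\frac58$ of \cite{KKO20} and the bound $\frac14$ of \cite{KT25}, and of the other estimates we need. The determinant formula itself is standard, and parity probabilities were expanded into signs for algorithmic purposes in \cite{KKO23}.

\section{Preliminaries}

\subsection{Notation}

Let $G=(V,E)$ be the multigraph with $2x_e$ copies of each edge $e$. From now on, edges and cuts refer to $G$. This graph is $4$-regular and $4$-edge-connected, so a cut has either four edges or at least six. In the first case it is a \emph{min cut} and its sides are \emph{tight}. A vertex set is \emph{proper} if both it and its complement have at least two vertices. Sets $A$ and $B$ \emph{cross} if none of $A\cap B$, $A\setminus B$, $B\setminus A$, $V\setminus(A\cup B)$ is empty. A \emph{double cycle} is a cycle on at least three vertices with every edge doubled.

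The edge set sampled by the algorithm is denoted by $T$. A vertex set $S$ is \emph{even} or \emph{odd} according to the parity of $|T\cap\delta(S)|$.

\subsection{Polyhedral Background}

Let $O$ be the set of odd vertices. An \emph{$O$-join} is an edge set whose odd-degree vertices are exactly those of $O$. An \emph{$O$-join solution} is a vector $y\in\mathbb{R}^E_{\ge0}$ with $y(\delta(S))\ge1$ for every odd set $S$. For every such $y$ there is an $O$-join of cost at most $c(y)$ \cite{EJ73}.

For metric costs, deleting the degree equations from \eqref{eq:lp} leaves its value unchanged \cite{GB93}. Since $x$ is optimal, duality and complementary slackness for the resulting LP give numbers $z_S\ge0$, indexed by the tight sets, with
\begin{equation}\label{eq:dual}
c(x)=2\sum_S z_S\qquad\text{and}\qquad c_e=\sum_{S:\,e\in\delta(S)}z_S\quad\text{for all }e\in E.
\end{equation}

\subsection{Max Entropy Distribution}

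Given positive edge weights $\lambda$, a random spanning tree is \emph{$\lambda$-uniform} if each tree has probability proportional to the product of its weights. If a vector of marginals lies in the relative interior of the spanning tree polytope, then the distribution of maximum entropy with these marginals is $\lambda$-uniform for some $\lambda$ \cite{AGMOS17}. As in \cite{KKO20,KT25}, we treat the sampling as exact; see \cite{KKO21} for the handling of the exponentially small error in computing $\lambda$.

Our one probabilistic tool is the transfer current theorem. For a matrix $K$, let $K_F$ be the principal submatrix indexed by $F$.

\begin{theorem}[{\cite{BP93}; see \cite[Section 4.2]{LP16}}]\label{thm:transfer}
For a $\lambda$-uniform spanning tree $T$ of a connected multigraph, there is a real matrix $K=K^{\top}=K^2$, indexed by the edges, such that $\P[F\subseteq T]=\det K_F$ for every edge set $F$.
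\end{theorem}

\subsection{Algorithm and Critical Sets}

The algorithm of \cite{KKO20,KT25} fixes an edge $e^+$ with $x_{e^+}=1$ and proceeds as follows.\footnote{If there is no such edge, split a vertex into two copies at distance zero, give each copy two of its four edges, and join the copies by an edge of value $1$. The new point is feasible. It is also optimal, because merging the copies turns any feasible point into a point of equal cost that satisfies the original cut constraints.}
\begin{enumerate}
\item As long as the current graph has a proper tight set crossed by no tight set, take a minimal such set $S$ that does not contain both ends of $e^+$. Draw a spanning tree of $S$ from the max entropy distribution with all marginals $\frac12$, add it to $T$, and contract $S$.
\item The remaining graph is a double cycle. From each parallel pair, add one edge to $T$, uniformly and independently.
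\item Add a cheapest $O$-join to $T$ and shortcut to a tour.
\end{enumerate}
The graph $(V,T)$ is connected and contains each edge with probability $\frac12$, so $\E[c(T)]=c(x)$. The contracted sets, viewed as subsets of $V$, and the singletons are the \emph{critical sets}. They do not depend on the sampled trees.

\section{Overview of the Method}

\subsection{The Hierarchy of Critical Cuts}

Under inclusion, the critical sets together with $V$ form a tree with root $V$, the \emph{hierarchy}. For a non-singleton $S$ in the hierarchy, let $G_S$ be obtained from $G$ by contracting each child of $S$, and also $V\setminus S$ if it is nonempty. The edges joining two children of $S$ are at \emph{level} $S$. Different levels are sampled independently.

We use the following standard consequence of the cactus representation of minimum cuts \cite{DKL76}; see \cite[Section 3]{KKO20} or \cite[Section 4]{GLL24}.

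\begin{fact}\label{fact:structure}
No tight set crosses a critical set. Each $G_S$ is either a double cycle, and then $S$ is called a \emph{cycle cut}, or a simple graph without proper tight sets, and then $S$ is called a \emph{degree cut}. The root is a cycle cut. Every min cut of $G$ has a side that is a child of a degree cut, or a union of consecutive children (not all) of a cycle cut.
\end{fact}

\paragraph{Degree cuts.} Let $S$ be a degree cut. Its children are \emph{top cuts}, and the edges at level $S$ are \emph{top edges}. The \emph{last cuts} of a top edge are the two children it joins. Any $k\ge2$ children, short of all of them, span at most $2k-3$ edges of $G_S$. So the marginals at level $S$ lie in the relative interior of the spanning tree polytope, and the tree drawn there is $\lambda$-uniform.

\paragraph{Cycle cuts.} Let $S$ be a cycle cut. The edges at level $S$ are \emph{bottom edges}. They come in parallel pairs of \emph{companions}, and $T$ contains one edge of each pair, chosen uniformly and independently of everything else. If $S\ne V$, its children form a path $S_1,\dots,S_k$. The \emph{last cuts} of an edge between $S_i$ and $S_{i+1}$ are $S_1\cup\dots\cup S_i$ and $S_{i+1}\cup\dots\cup S_k$. Edges at level $V$ have no last cuts.

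\medskip
If $C$ is a last cut of an edge at level $S$, put
\[
\dup(C)=\delta(C)\cap\delta(S),\qquad \dto(C)=\delta(C)\setminus\delta(S).
\]
The edges of $\dup(C)$ are at levels above $S$. Those of $\dto(C)$ are at level $S$, and all have $C$ as a last cut. When $S$ is a cycle cut, $|\dup(C)|=2$ and $\dto(C)$ is a companion pair. When $S$ is a degree cut, $|\dup(C)|\le1$ because $G_S$ is simple. We call a top cut $C$ \emph{boundary} if $|\dup(C)|=1$ and \emph{interior} otherwise.

By Fact~\ref{fact:structure}, a min cut that is not of the form $\delta(C)$ for a last cut $C$ consists of two companion pairs. Such a cut is never odd.

\subsection{The $O$-Join Solution and the Dual}

\begin{definition}
As in \cite{KKO20}, an edge $e$ is \emph{even at last} if none of its last cuts is odd. Let $p_e$ be the probability of this event. For a top edge $e$ with last cuts $u,v$, let
\[
\pi_e=\min\big\{\tfrac12,\ \P[u\even\mid v\even],\ \P[v\even\mid u\even]\big\}\ \ge\ \min\{\tfrac12,p_e\}.
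\]
\end{definition}

The conditioning events have positive probability by Lemma~\ref{lem:parity} below. We will start from $y_e=\frac14$ and reduce the edges that are even at last. All bottom edges get the same expected reduction, while a top edge gets one proportional to $\pi_e$. After the repairs, we obtain the following.

\begin{lemma}\label{lem:main}
There is an $O$-join solution $y$, depending on $T$, with $\E[y(\delta(S))]\le 0.9954$ for every tight set $S$.
\end{lemma}

The theorem follows by the dual charging argument of \cite{KT25}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dual} and Lemma~\ref{lem:main}, the expected cost of a cheapest $O$-join is at most
\[
\E[c(y)]=\sum_S z_S\,\E[y(\delta(S))]\le 0.9954\sum_S z_S=0.4977\cdot c(x).
\]
Now add $\E[c(T)]=c(x)$.
\end{proof}

\section{Probabilistic Lemmas}

\subsection{Parities and Determinants}

Let $\sigma_e=1$ if $e\in T$ and $\sigma_e=-1$ otherwise, and let $\sigma_F=\prod_{e\in F}\sigma_e$. A tight set $S$ is even exactly when $\sigma_{\delta(S)}=1$.

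The set $T$ is a union of independent $\lambda$-uniform trees, one for each degree cut and one for each companion pair. Let $K$ be the block diagonal matrix formed by their matrices from Theorem~\ref{thm:transfer}, and put $Q=2K-I$. Expanding products of indicators, we get for every $F\subseteq E$
\begin{equation}\label{eq:det}
\E[\sigma_F]=\sum_{A\subseteq F}2^{|A|}(-1)^{|F\setminus A|}\det K_A=\det Q_F,
\qquad \P[T\cap F=\emptyset]=\det(I-K_F).
\end{equation}
The matrix $Q$ is symmetric and $Q^2=I$, so its rows are unit vectors. Its diagonal is zero because all marginals are $\frac12$. Hence the eigenvalues of each $Q_F$ lie in $[-1,1]$ and sum to zero, and $\E[\sigma_e\sigma_f]=-Q_{ef}^2$ for $e\ne f$.

\begin{lemma}\label{lem:parity}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|F|=3$, then $|\E[\sigma_F]|\le\frac14$. So each parity of $|T\cap F|$ has probability at most $\frac58$.
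\item If $S$ is tight, then $\E[\sigma_{\delta(S)}]\ge-\frac1{27}$. So $\P[S\even]\ge\frac{13}{27}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The eigenvalues of $Q_F$ can be written as $s,t,-(s+t)$ with $st\ge0$ and $|s+t|\le1$. Thus $|\det Q_F|\le st\le\frac14$.

(b) Since $T$ always meets $\delta(S)$, the second identity in \eqref{eq:det} shows that $1$ is an eigenvalue of $Q_{\delta(S)}$. The other three sum to $-1$. Suppose their product is negative. If only one of them were negative, it would be less than $-1$. So all three are negative, and their product is at least $-\frac1{27}$ by the AM--GM inequality.
\end{proof}

\subsection{Bounds for Even at Last Edges}

\begin{lemma}\label{lem:bottom}
Let $e$ be a bottom edge at level $S\neq V$, with last cuts $C,C'$. Then
\[
p_e\ge\tfrac14\qquad\text{and}\qquad \P[C,C'\text{ both odd}]\le\tfrac12\,\P[S\even].
\]
\end{lemma}

\begin{proof}
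Let $\dup(C)=\{a,a'\}$ and $\dup(C')=\{b,b'\}$. These four edges form $\delta(S)$. Exactly one of $e$ and its companion is in $T$, so $C$ is even exactly when $\sigma_a\sigma_{a'}=-1$, and likewise for $C'$. With $m=Q_{aa'}^2+Q_{bb'}^2$ and $d=\det Q_{\delta(S)}$, equation \eqref{eq:det} gives
\begin{align*}
4p_e&=\E[(1-\sigma_a\sigma_{a'})(1-\sigma_b\sigma_{b'})]=1+m+d,\\
4\,\P[C,C'\text{ both odd}]&=\E[(1+\sigma_a\sigma_{a'})(1+\sigma_b\sigma_{b'})]=1-m+d\le 1+d=2\,\P[S\even].
\end{align*}
It remains to show $d\ge-m$. Put $r=Q_{aa'}Q_{bb'}$, $s=Q_{ab}Q_{a'b'}$ and $t=Q_{ab'}Q_{a'b}$. Rows $a$ and $a'$ of $Q$ are unit vectors, so $|s+t|\le1$ by Cauchy--Schwarz. Expanding the determinant,
\[
d=r^2+(s-t)^2-2r(s+t)\ge-2|r|\ge-m.\qedhere
\]
\end{proof}

For top edges we bound sums over a cut, as in \cite{KT25}.

\begin{lemma}\label{lem:boundary}
Let $u$ be a boundary top cut. Then $\pi(\dto(u))\ge\frac{26}{27}$. Moreover, $\pi_e\ge\frac{13}{27}$ for every $e\in\dto(u)$ whose other last cut is interior.
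\end{lemma}

\begin{proof}
Let $S$ be the parent of $u$, and let $\dup(u)=\{h\}$. The sign $\sigma_h$ is uniform and independent of level $S$, so the same is true of the parity of $u$. Let $e\in\dto(u)$ have other last cut $v$.

If $v$ is interior, its parity is determined at level $S$. The two parities are then independent, and $\pi_e=\min\{\frac12,\P[v\even]\}\ge\frac{13}{27}$.

If $v$ is boundary, with $\dup(v)=\{h'\}$, then both parities are uniform. By independence of the levels,
\[
4p_e=1+\E[\sigma_{\delta(u)}\sigma_{\delta(v)}]
=1+\E[\sigma_h\sigma_{h'}]\cdot\E[\sigma_{\dto(u)}\sigma_{\dto(v)}]\ge1-Q_{hh'}^2 .
\]
Hence $\pi_e=\min\{\frac12,2p_e\}\ge\frac{13}{27}(1-Q_{hh'}^2)$.

The three edges of $\dto(u)$ lead to distinct children, so the edges $h'$ that occur are distinct. Since row $h$ of $Q$ is a unit vector, summing gives $\pi(\dto(u))\ge\frac{13}{27}(3-1)$.
\end{proof}

The next proof replaces the argument of \cite{KKO20,KT25} that conditions on $v$ being a leaf.

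\begin{lemma}\label{lem:interior}
If $v$ is an interior top cut, then $p(\delta(v))\ge\frac{77}{432}$.
\end{lemma}

\begin{proof}
Let $S$ be the parent of $v$. All four edges of $\delta(v)$ are at level $S$. Let $g$ be one with the largest weight $\lambda_g$.

Consider an outcome $T$ in which $v$ is even and $g\notin T$. Adding $g$ to the tree at level $S$ closes a cycle, which contains exactly one other edge $e\in\delta(v)$. The outcome $T'=T+g-e$ is at least as likely as $T$, since $\lambda_g\ge\lambda_e$. The exchange keeps $v$ even. It flips the parity of the other last cut of $e$, because $e$ and $g$ are not parallel in $G_S$. So $e$ is even at last in exactly one of $T,T'$; call that one $T^*$.

The pair $(T^*,e)$ determines $T$: we have $T=T^*$ if $g\notin T^*$, and $T=T^*-g+e$ otherwise. Summing over $T$, and then using Lemma~\ref{lem:parity},
\begin{align*}
p(\delta(v))\ge\P[v\even,\ g\notin T]
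&=\tfrac14\,\E[(1+\sigma_{\delta(v)})(1-\sigma_g)]\\
&=\tfrac14\big(1+\E[\sigma_{\delta(v)}]-\E[\sigma_{\delta(v)\setminus\{g\}}]\big)
\ge\tfrac14\big(1-\tfrac1{27}-\tfrac14\big)=\tfrac{77}{432}.\qedhere
\end{align*}
\end{proof}

\section{Analysis}

\paragraph{Construction of the $O$-join solution.} Let $\kappa=0.318$. Put $\rho_e=\frac14$ for bottom edges and $\rho_e=\kappa\pi_e$ for top edges. Define the \emph{reduction} of an edge $e$, the \emph{deficit} of a last cut $C$, and the \emph{increase} of $e$ by
\[
R_e=\frac{\rho_e}{p_e}\,\ind{e\text{ even at last}},\qquad
D_C=R(\dup(C))\,\ind{C\odd},\qquad
I_e=\max_{C}\frac{\rho_e}{\rho(\dto(C))}\,D_C,
\]
where the maximum is over the last cuts of $e$. We set $I_e=0$ at level $V$. If $p_e=0$, then $\rho_e=0$ and we set $R_e=0$. The denominators $\rho(\dto(C))$ are positive by Lemmas~\ref{lem:boundary} and~\ref{lem:interior}. Our solution is
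\[
y_e=\tfrac14-\tfrac1{12}(R_e-I_e).
\]
Note that $\E[R_e]=\rho_e$. For a top edge $e$ and either of its last cuts $u$, the definition of $\pi_e$ gives the cap
\begin{equation}\label{eq:cap}
R_e\le\kappa\,\frac{\ind{u\even}}{\P[u\even]}.
\end{equation}

\begin{lemma}\label{lem:feasible}
The vector $y$ is always an $O$-join solution.
\end{lemma}

\begin{proof}
For bottom edges $R_e\le1$, since $p_e\ge\frac14$. For top edges $R_e\le\frac{27}{13}\kappa<1$, by \eqref{eq:cap} and Lemma~\ref{lem:parity}. So $y_e\ge\frac16$ for every edge, which takes care of cuts with at least six edges.

An odd min cut is $\delta(C)$ for a last cut $C$. No edge of $\dto(C)$ is then even at last, so $R(\delta(C))=D_C\le I(\dto(C))$. Therefore $y(\delta(C))\ge1$.
\end{proof}

Call $\gamma_e=\rho_e-\E[I_e]$ the \emph{gain} of $e$. We will show that every edge has nonnegative gain, and that every min cut has total gain at least $0.056$. We begin with the contribution of one edge to a deficit. The use of companions in the next two proofs follows \cite{KKO20}.

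\begin{lemma}\label{lem:charge}
Let $C$ be a last cut and $h\in\dup(C)$. Suppose that $h$ is a bottom edge, or that the other three edges of $\delta(C)$ are at levels strictly below that of $h$. Then $\E\big[R_h\,\ind{C\odd}\big]\le\frac18$.
\end{lemma}

\begin{proof}
Let $h$ be a bottom edge. If its companion is in $\delta(C)$, then $|\dup(C)|=2$, so $\delta(C)$ consists of two companion pairs and $C$ is never odd. Otherwise, switching the choice between $h$ and its companion preserves $R_h$ and flips the parity of $C$. The expectation is then $\rho_h/2=\frac18$.

Let $h$ be a top edge, and condition on its level and all levels above it. This fixes $R_h$ and $\sigma_h$, and leaves the distribution of the other three edges of $\delta(C)$ unchanged. By Lemma~\ref{lem:parity}(a), the expectation is at most $\frac58\rho_h\le\frac{5}{16}\kappa<\frac18$.
\end{proof}

\begin{lemma}\label{lem:bottomgain}
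Every bottom edge $e$ has $\gamma_e\ge0.028$.
\end{lemma}

\begin{proof}
At level $V$ the gain is $\frac14$. So let $e$ be at level $S\ne V$, with last cuts $C,C'$, and let $P$ be the parent of $S$. Write $\dup(C)=\{a,a'\}$ and $\dup(C')=\{b,b'\}$. Since $I_e=\frac12\max\{D_C,D_{C'}\}$ and $\frac14-\frac12(\kappa+\frac18)=0.0285$, it suffices to prove
\begin{equation}\label{eq:goal}
\E\big[\max\{D_C,D_{C'}\}\big]\le\kappa+\tfrac18 .
\end{equation}
Both cases below use the fact that $C$ and $C'$ have the same parity whenever $S$ is even.

\medskip\noindent
\textbf{Case 1: $P$ is a degree cut.} The edges of $\dto(S)$ are reduced only when $S$ is even. They therefore contribute to $D_C$ or $D_{C'}$ only when $C$ and $C'$ are both odd. Each deficit involves at most two of them, so by \eqref{eq:cap} their contribution to either deficit is at most the same random variable,
\[
2\kappa\,\frac{\ind{C,C'\text{ both odd}}}{\P[S\even]}.
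\]
Its expectation is at most $\kappa$ by Lemma~\ref{lem:bottom}. At most one edge of $\delta(S)$ remains, namely the edge of $\dup(S)$ if there is one. It is the only edge of $\delta(C)\cup\delta(C')$ at a level above $P$, so by Lemma~\ref{lem:charge} it adds at most $\frac18$. This proves \eqref{eq:goal}.

\medskip\noindent
\textbf{Case 2: $P$ is a cycle cut.} Some companion pair joins $S$ to another child $S'$ of $P$. This pair is not $\{a,a'\}$, for then $C\cup S'$ would be a tight set crossing $S$. Likewise it is not $\{b,b'\}$, so we may assume it is $\{a,b\}$.

We have $R_a=R_b$. If this value is positive then $S$ is even, because either $S$ is a last cut of $a$ or $\delta(S)$ consists of two companion pairs. Hence $R_a\ind{C\odd}=R_b\ind{C'\odd}$, and
\[
\max\{D_C,D_{C'}\}\le R_a\ind{C\odd}+R_{a'}\ind{C\odd}+R_{b'}\ind{C'\odd}.
\]
Lemma~\ref{lem:charge} applies to each term. Indeed, if $a'$ or $b'$ is a top edge, its level is above $P$, while the other edges of its cut are at levels $S$ and $P$. So the expectation is at most $\frac38<\kappa+\frac18$.
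\end{proof}

\begin{lemma}\label{lem:topgain}
Every top edge $e$ has $\gamma_e\ge0$, and every top cut $v$ has $\gamma(\dto(v))\ge0.056$.
\end{lemma}

\begin{proof}
An interior top cut has no deficit. A boundary top cut $u$ has $\E[D_u]\le\frac18$ by Lemma~\ref{lem:charge}, and $\rho(\dto(u))\ge\frac{26}{27}\kappa\ge0.306$ by Lemma~\ref{lem:boundary}. Let $j\le 2$ be the number of last cuts of $e$ that are boundary. Bounding the maximum in $I_e$ by a sum gives
\[
\gamma_e\ge\rho_e\Big(1-\frac{j}{8\cdot0.306}\Big)\ge0 .
\]
If $v$ is boundary, summing over $\dto(v)$ yields $\gamma(\dto(v))\ge0.306-\frac28=0.056$.

Now let $v$ be interior. If some $e\in\delta(v)$ has $j=1$, then $\rho_e\ge\frac{13}{27}\kappa\ge0.153$ by Lemma~\ref{lem:boundary}, and this edge alone gains at least $0.153-\frac1{16}>0.056$. Otherwise $\gamma_e=\rho_e\ge\kappa\min\{\frac12,p_e\}$ for all four edges, and Lemma~\ref{lem:interior} gives a total of at least $\frac{77}{432}\kappa>0.056$.
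\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The vector $y$ is feasible by Lemma~\ref{lem:feasible}. Let $S$ be tight. By Fact~\ref{fact:structure}, $\delta(S)$ contains a companion pair or equals $\delta(v)$ for a top cut $v$. Lemmas~\ref{lem:bottomgain} and~\ref{lem:topgain} show that all gains are nonnegative, and that $\gamma(\delta(S))\ge0.056$ in both cases. Therefore
\[
\E[y(\delta(S))]=1-\tfrac1{12}\gamma(\delta(S))\le1-\tfrac{0.056}{12}<0.9954.\qedhere
\]
\end{proof}

\end{document}
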